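\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{organization}{Organization of article}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
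\newcommand{\oG}{\overline{G}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Additive group actions on quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G \subset \GL(V)$ be a finite group without pseudo-reflections. For $\dim V \le 5$, we prove that $V/G$ has a non-trivial $\Ga$-action if and only if the commutator subgroup of $G$ acts faithfully on a proper submodule of $V$. We also construct such actions for irreducible groups in every even dimension $\ge 6$, and show that the criterion fails in every dimension $\ge 6$.
\end{abstract}

\maketitle

We work over a fixed algebraically closed field $\bk$ of characteristic zero.

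\section{Introduction}\label{1}

An affine variety is {\it rigid} if the additive group $\Ga$ can act on it only trivially. Let $V$ be a vector space of dimension $n$. A finite subgroup $G \subset \GL(V)$ is {\it small} if it contains no pseudo-reflection. By the Chevalley--Shephard--Todd theorem, every quotient of $V$ by a finite linear group is isomorphic to a quotient by a small one. The subject of this article is the rigidity of these quotients. For surfaces the answer is classical:

\begin{thm}[{\cite{Miy81}, see also \cite{MM09}}]
Let $G \subset \GL_2(\bk)$ be finite and small. Then $\bA^2/G$ is non-rigid if and only if $G$ is cyclic, or equivalently, reducible.
\end{thm}

The variety $V/G$ is an affine cone. Additive group actions on cones correspond to polar cylinders in their bases (\cite{KPZ11}), and such cylinders are obstructed by log canonical thresholds (\cite{KPZ14,CPW16}). For quotients, the obstruction is measured by the following number:

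\begin{defin}
We write $\alpha_G(\bP(V))$ for the supremum of those $t$ for which $(\bP(V),tD)$ is log canonical for all $G$-invariant effective $\bQ$-divisors $D \sim_{\bQ} -K_{\bP(V)}$.
\end{defin}

\begin{thm}[{\cite[\S 3]{CDP18}, cf.\ \cite[Theorem 1.26]{CPPZ21}}]\label{alpha}
Let $G \subset \GL(V)$ be finite and small, with $n \ge 2$. If $\alpha_G(\bP(V)) \ge 1$, then $V/G$ is rigid.
\end{thm}

\begin{rem}
The hypothesis of Theorem \ref{alpha} implies that $G$ is irreducible. It fails whenever $G$ has a semi-invariant of degree less than $n$, for instance for every orthogonal group with $n \ge 3$. The groups that satisfy it for $n \le 5$ are studied in \cite{CS11,CS14}. See also \cite{Kol22} for the automorphism groups of $V/G$.
\end{rem}

These results leave the following questions:

\begin{ques}\label{ques}
Let $G \subset \GL(V)$ be finite and small, with $n \ge 2$.
\begin{enumerate}
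\item If $G$ is irreducible, is $V/G$ rigid?
\item Which property of $G$ decides whether $V/G$ is rigid?
\end{enumerate}
\end{ques}

\begin{rem}
To the best of our recollection, the expectation that (1) has a positive answer goes back to the work of Masuda and Miyanishi \cite{MM09} on invariant locally nilpotent derivations. The case $n=3$ of (1) has a very short proof (see Proposition \ref{limit} (2)), and we claim no novelty for it.
\end{rem}

We answer (1) in the negative, find the least dimension of a counterexample, and answer (2) in all smaller dimensions. Here are the two main results.

\begin{thm}\label{main(1)}
Let $G \subset \GL(V)$ be finite and small, with $\dim V \le 5$. Then $V/G$ has a non-trivial $\Ga$-action if and only if the following condition holds:
\begin{itemize}
\item[$(\ast)$] The commutator subgroup $[G,G]$ acts faithfully on some $G$-submodule $V' \subsetneq V$.
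\end{itemize}
\end{thm}

Condition $(\ast)$ is sufficient in all dimensions (Proposition \ref{suff}). It never holds for an irreducible group with $n \ge 2$.

\begin{thm}\label{main(2)}
The following assertions hold:
\begin{enumerate}
\item For every even $n \ge 6$, there is a small irreducible finite group $G \subset \GL_n(\bk)$ such that $\bA^n/G$ is non-rigid.
\item For every $n \ge 6$, there is a small finite group $G \subset \GL_n(\bk)$ such that $\bA^n/G$ is non-rigid and $(\ast)$ fails.
\item For every sufficiently large $m$, the simple group $\fA_m$ has a faithful irreducible representation $V$ such that $V/\fA_m$ is non-rigid.
\end{enumerate}
\end{thm}

\begin{cor}
Question \ref{ques} (1) has a positive answer for $n \le 5$ and a negative answer for $n=6$.
\end{cor}

Example \ref{hesse} gives an explicit counterexample of order $216$ in dimension six. We do not classify the rigid quotients of dimension $\ge 6$.

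\begin{organization}
Section \ref{2} attaches to an invariant $\Ga$-action on $V$ an invariant subvariety $Y \subset \bP(V)$, together with a mobile linear system that is not log canonical along $Y$. Mobility is what takes us beyond Theorem \ref{alpha}.

Section \ref{3} excludes three candidates for $Y$ by intersection theory on blow-ups of $\bP^3$.

Section \ref{4} constructs invariant $\Ga$-actions along the fibers of equivariant fibrations of $V$.

Section \ref{5} reduces Theorem \ref{main(1)} to the cases of Section \ref{3} and completes the proofs of both main results.
\end{organization}

\begin{conventions}
A linear system is {\it mobile} if it has positive dimension and no fixed component. We abbreviate ``log canonical'' to {\it lc}. A pair is {\it not lc along} a subvariety if it is not lc at the generic point of that subvariety. The order of a linear system along a divisorial valuation is the order of its general member.
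\end{conventions}

\begin{notation}
The following symbols are used throughout:
\begin{itemize}
\item $\bP(V)$: the space of lines in $V$.
\item $\oG$: the image of $G$ in $\PGL(V)$.
\item $\fS_m$, $\fA_m$, $Q_8$: the symmetric, alternating and quaternion groups.
\item $\cI_C$, $N_C$: the ideal sheaf and the normal bundle of $C$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{2}

\subsection{Basic results}\label{2-1}
Non-trivial $\Ga$-actions on $V$ correspond to non-zero locally nilpotent derivations $\partial$ of $\bk[V]$. We use the following facts from \cite[Chapter 1]{Fre17}. The ring $A=\ker\partial$ is factorially closed and has transcendence degree $n-1$. We have $\bk(V)=\mathrm{Frac}(A)(s)$ for some $s$ with $\partial s=1$. For a $\bZ$-grading of $\bk[V]$, the top homogeneous component of $\partial$ is again locally nilpotent. If $G$ preserves the grading and commutes with $\partial$, then it commutes with this component.

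\begin{lem}[{cf.\ \cite{MM09}}]\label{lift}
Let $G \subset \GL(V)$ be finite and small. Then $V/G$ is non-rigid if and only if some non-trivial $\Ga$-action on $V$ commutes with $G$.
\end{lem}

\begin{proof}
An action commuting with $G$ descends to $V/G$ and stays non-trivial. Conversely, let $V^{\circ}$ be the locus where $G$ acts freely. Its complement has codimension $\ge 2$, and $V^{\circ}/G$ is the smooth locus of $V/G$. Hence any $\Ga$-action on $V/G$ preserves $V^{\circ}/G$. Since $\Ga \times V^{\circ}$ is simply connected, the action has a unique lift $\Ga \times V^{\circ} \to V^{\circ}$ that is the identity at $0 \in \Ga$. By uniqueness, the lift is an action and commutes with $G$. It extends to $V$ by normality.
\end{proof}

\begin{lem}\label{poly}
Let $F \subset \PGL_2(\bk)$ be a finite group with an irreducible projective representation of dimension $e$.
\begin{enumerate}
\item If $e=3$, then $F$ is $\fA_4$, $\fS_4$ or $\fA_5$, and the representation is faithful. If $e=4$, then $F$ is $\fS_4$ or $\fA_5$. If $e=5$, then $F$ is $\fA_5$.
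\item If $e$ is odd or $F \simeq \fS_3$, then the representation lifts to a linear representation of $F$.
\item If $e \ge 4$, then $F$ has trivial centralizer in $\PGL_2(\bk)$, and its orbits on $\bP^1$ have at least six points.
\end{enumerate}
\end{lem}

\begin{proof}
The binary polyhedral groups have trivial Schur multipliers, so (1) and (2) can be read from their character tables. Assertion (3) is classical for the octahedral and icosahedral groups.
\end{proof}

\begin{lem}\label{clifford}
Let $G \subset \GL(V)$ be finite and irreducible with $\dim V=5$, and let $N$ be a normal subgroup. Then $N$ is irreducible, or $N$ consists of scalars, or $V$ is a sum of five distinct characters of $N$. If $[G:N]$ is prime to $5$, then $N$ is irreducible.
\end{lem}

\begin{proof}
See \cite[Theorem 6.2 and Corollary 11.29]{Isa76}.
\end{proof}

\subsection{Mobile linear systems}\label{2-2}

\begin{lem}\label{local}
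Let $X$ be a smooth variety, $E$ a smooth prime divisor on $X$, and $\cM$ a mobile linear system with general members $M$ and $M'$. Let $\lambda>0$ and $0 \le \ep \le 1$ be rational numbers. Assume that $(X,(1-\ep)E+\lambda\cM)$ is not lc along a subvariety $\Gamma$ of codimension two. Then:
\begin{enumerate}
\item $\mult_{\Gamma}((1-\ep)E+\lambda M)>1$.
\item If $\Gamma \subset E$, then $\Gamma$ has coefficient $>1$ in $\lambda M|_E$.
\item $\Gamma$ has coefficient $>4\ep$ in the effective cycle $\lambda^2 M \cdot M'$.
\end{enumerate}
\end{lem}

\begin{proof}
After taking general hyperplane sections, we may assume that $X$ is a surface. Then (1) is the standard multiplicity bound, (2) follows from inversion of adjunction \cite[Theorem 5.50]{KM98}, and (3) is Corti's inequality \cite[Theorem 3.1]{Cor00}.
\end{proof}

When $\ep=1$, the divisor $E$ plays no role in (1) and (3).

\subsection{Limit directions of orbits}\label{2-3}
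Assume $n \ge 2$. Let $\partial$ be a non-zero homogeneous locally nilpotent derivation of $\bk[V]$ that commutes with a finite group $G \subset \GL(V)$, and let $A=\bigoplus_m A_m$ be its kernel. Write the corresponding action as
\begin{align}\label{orbit}
t \cdot v=v+tc_1(v)+\dots+t^{\delta}c_{\delta}(v), \qquad c:=c_{\delta} \ne 0, \quad \delta \ge 1.
\end{align}
The map $c:V \to V$ is homogeneous and $G$-equivariant. Let $Y$ be the closure of the image of the induced rational map $[c]:\bP(V) \dashrightarrow \bP(V)$. Thus $Y$ is irreducible, unirational and $G$-invariant.

For $\delta=1$, the first assertion below is an observation of Gordan and Noether \cite{GN76}. The third is a form, for linear systems, of the obstruction used in \cite{KPZ14,CPW16,CDP18}.

\begin{prop}\label{limit}
The following assertions hold:
\begin{enumerate}
\item Every $f \in A_m$ with $m>0$ vanishes on $Y$.
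\item If $n \le 3$, then $Y$ is a point. If $n \ge 3$, then $Y$ has codimension $\ge 2$.
\item If $n \ge 3$, there is a $G$-invariant mobile linear system $\cM$ of hypersurfaces of some degree $m$ such that $(\bP(V),\frac{n}{m}\cM)$ is not lc along $Y$.
\item If $Y$ has codimension two, then $4\deg Y<n^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficient of $t^{m\delta}$ in $f(t \cdot v)=f(v)$ is $f(c(v))$. This proves (1).

The ring $A$ is graded and factorially closed, so it is generated by irreducible forms. There is at least one such form, and there are two non-proportional ones if $n \ge 3$. This proves (2). For $n \ge 3$, it also shows that the $G$-invariant system $\cM:=|A_m|$ is mobile for a suitable $m$.

For (3), let $\nu$ be the divisorial valuation of $\bk(V)=\mathrm{Frac}(A)(s)$ at $s=\infty$. Regard $V$ as the complement of the hyperplane $H_{\infty}=\bP(V)$ in $\bP^n$. By (\ref{orbit}), the center of $\nu$ on $\bP^n$ is $Y \subset H_{\infty}$, and $\nu(H_{\infty})=\delta$.

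The standard volume form of $V$ is $\Ga$-invariant. It therefore equals $\eta \wedge ds$ for a rational top form $\eta$ of $\mathrm{Frac}(A)$, and has a pole of order two along $\nu$. Its divisor on $\bP^n$ is $-(n+1)H_{\infty}$. Hence $\nu$ has discrepancy $(n+1)\delta-2$ over $\bP^n$.

Let $\widehat{\cM}$ be the system of cones in $\bP^n$ over the members of $\cM$. Since $\nu(f)=0$ for $0 \ne f \in A_m$, we have $\nu(\widehat{\cM})=m\delta$. So the discrepancy of $\nu$ for the pair $(\bP^n,H_{\infty}+\frac{n}{m}\widehat{\cM})$ is
\begin{align*}
(n+1)\delta-2-\delta-n\delta=-2.
\end{align*}
Near $H_{\infty}$, this pair is locally the product of $(\bP(V),\frac{n}{m}\cM)$ and $(\bA^1,0)$. This proves (3).

Finally, the cycle $(\frac{n}{m})^2 M \cdot M'$ has degree $n^2$, so (4) follows from Lemma \ref{local} (3) with $\ep=1$.
\end{proof}

\section{Mobile linear systems along space curves}\label{3}

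Let $\cM$ be a mobile linear system of surfaces of degree $m$ in $\bP^3$, and put $\lambda=n/m$ with $n \in \{4,5\}$. Assume that $(\bP^3,\lambda\cM)$ is not lc along a smooth irreducible curve $C$ of degree $d$ and genus $g$.

Let $X \to \bP^3$ be the blow-up of $C$. We write $E$ for its exceptional divisor, $H$ for the pull-back of a plane, and $\cM_X$ for the proper transform of $\cM$. Put
\begin{align*}
\ep:=2-\lambda\mult_C\cM, \qquad D:=nH-(2-\ep)E.
\end{align*}
Then $\lambda\cM_X \sim_{\bQ} D$, and $\ep<1$ by Lemma \ref{local} (1). The crepant pull-back of $(\bP^3,\lambda\cM)$ is
\begin{align}\label{pair}
(X,(1-\ep)E+\lambda\cM_X).
\end{align}
The intersection numbers on $X$ are
\begin{align}\label{numbers}
H^3=1, \quad H^2 \cdot E=0, \quad H \cdot E^2=-d, \quad E^3=2-2g-4d.
\end{align}

\begin{lem}\label{section}
Assume $\ep \ge 0$. There is exactly one irreducible curve $\Gamma \subset E$ dominating $C$ along which the pair (\ref{pair}) is not lc, and it is a section of $E \to C$. Moreover,
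\begin{align*}
P \cdot D^2>4\ep\, P \cdot \Gamma
\end{align*}
for every nef divisor $P$ with $P \cdot \Gamma>0$.
\end{lem}

\begin{proof}
Such a curve exists because $E$ has coefficient $\le 1$. By Lemma \ref{local} (2), each such curve has coefficient $>1$ in $\lambda M|_E$ for a general $M \in \cM_X$. This divisor has degree $2-\ep \le 2$ on a fiber of $E \to C$, which gives the first assertion. The inequality follows from Lemma \ref{local} (3).
\end{proof}

\begin{prop}\label{cubic}
Let $G \subset \GL_4(\bk)$ be finite and irreducible. Assume that $n=4$ and that $\cM$ and $C$ are $G$-invariant. Then $C$ is not a twisted cubic.
\end{prop}

\begin{proof}
Suppose that it is. Identify $\bP^3$ with the space of binary cubics and $C$ with the curve of cubes. Then $\oG$ lies in the stabilizer $\PGL_2(\bk)$ of $C$, and Lemma \ref{poly} (3) applies to $\oG$.

The divisor $L=2H-E$ defines a $\bP^1$-bundle $X \to \bP^2$ whose fibers are the proper transforms of the secant and tangent lines of $C$. It identifies $E$ equivariantly with $C \times C$, and $L|_E$ has bidegree $(1,1)$. The diagonal $\Delta \subset E$ is the curve traced by the tangent lines. For a fiber $\ell$ we have $D \cdot \ell=2\ep$, so $\ep \ge 0$.

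\smallskip
\noindent
{\bf Step 1:} ($\Gamma=\Delta$).
By (\ref{numbers}) and Lemma \ref{section},
\begin{align*}
4\ep(2+\ep)=L \cdot D^2>4\ep\, L \cdot \Gamma.
\end{align*}
Hence $\ep>0$ and $L \cdot \Gamma \le 2$. So $\Gamma$ is the graph of a morphism $C \to C$ of degree $\le 1$. This morphism commutes with $\oG$ because $\Gamma$ is unique. By Lemma \ref{poly} (3), it is the identity.

\smallskip
\noindent
{\bf Step 2:} (The blow-up of $\Delta$).
Let $X' \to X$ be the blow-up of $\Delta$, with exceptional divisor $F$. Let $E'$ be the proper transform of $E$, and put $\Sigma=E' \cap F$. We claim:
\begin{itemize}
\item[(a)] The proper transform on $X'$ of a general tangent line of $C$ meets $\Sigma$.
\item[(b)] $\Sigma$ is the only $\PGL_2(\bk)$-invariant irreducible curve on $F$.
\end{itemize}

Write a monic cubic as $(T-r)^3+p(T-r)+q$, so that $C=\{p=q=0\}$. On the chart of $X$ with coordinates $(r,p,u)$, where $u=q/p$, we have $E=\{p=0\}$. The tangent line $\{(T-a)^2(T-a-3s)\}_s$ becomes
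\begin{align*}
(r,p,u)=(a+s,\,-3s^2,\,\tfrac{2}{3}s).
\end{align*}
Thus $\Delta=\{p=u=0\}$, and the line is transversal to $\Delta$ and tangent to $E$. This proves (a).

The unipotent group $f(T) \mapsto (1+\tau T)^3 f(T/(1+\tau T))$ fixes $T^3$. Modulo $\tau^2$, it sends $T^3+pT+q$ to $T^3+2p\tau T^2+(p+3q\tau)T+q$. On the slice $r=0$ it therefore gives
\begin{align*}
(p,u) \mapsto \left(p+3pu\tau,\ u-(\tfrac{2}{3}p+3u^2)\tau\right) \pmod{\tau^2}.
\end{align*}
On the normal space of $\Delta$ at $r=0$, it thus acts by $(p,u) \mapsto (p,u-\frac{2}{3}p\tau)$. The only invariant line is $p=0$, which corresponds to $\Sigma$. This proves (b).

\smallskip
\noindent
{\bf Step 3:} (The contradiction).
Put $y=\lambda\mult_{\Delta}\cM_X$, and let $\cM'$ be the proper transform of $\cM$ on $X'$. Lemma \ref{local} (1) gives $y>\ep$. The tangent lines sweep out a surface, so a general one is not in the base locus of $\cM$. Hence (a) gives
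\begin{align}\label{tangent}
y+\lambda\mult_{\Sigma}\cM' \le 2\ep.
\end{align}
In particular $0<y-\ep<1$. Therefore the crepant pull-back
\begin{align*}
(X',(1-\ep)E'+(y-\ep)F+\lambda\cM')
\end{align*}
is not lc along some curve in $F$ dominating $\Delta$. Let $\Gamma'$ be the union of all such curves; it is $G$-invariant.

By (\ref{tangent}), the boundary has multiplicity $\le 1$ along $\Sigma$, so $\Sigma \not\subset \Gamma'$. By Lemma \ref{local} (2), every component of $\Gamma'$ has coefficient $>1$ in $\lambda M|_F$ for a general $M \in \cM'$. Intersecting with a fiber of $F \to \Delta$, we get $y>1$.

We have $D \cdot \Delta=4+4\ep$, $E \cdot \Delta=4$ and $F \cdot \Sigma=(\Delta^2)_E=2$. Hence $(\Sigma^2)_F=E' \cdot \Sigma=2$, so $\Sigma$ is nef on $F$. It follows that
\begin{align*}
(\Gamma' \cdot \Sigma)_F \le \lambda M \cdot \Sigma=4+4\ep-2y<6.
\end{align*}
The set $\Gamma' \cap \Sigma$ is $G$-invariant, so it is empty by Lemma \ref{poly} (3). By the Hodge index theorem, each component of $\Gamma'$ is then a negative curve on $F$. Such a curve is invariant under the connected group $\PGL_2(\bk)$. This contradicts (b).
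\end{proof}

\begin{prop}\label{sextic}
If $n=5$, then $(d,g) \ne (6,3)$.
\end{prop}

\begin{proof}
Suppose that $(d,g)=(6,3)$. If $\ep \ge 0$, then Lemma \ref{section} with $P=H$ gives $25-6(2-\ep)^2>24\ep$, that is,
\begin{align}\label{sixth}
\ep^2<\tfrac{1}{6}.
\end{align}

\noindent
{\bf Case 1:} ($C$ lies on a quadric).
A smooth sextic on a quadric cone has genus $4$. So the quadric is smooth and $C$ has bidegree $(2,4)$. The quadric is swept out by $4$-secant lines of $C$. Since $\cM$ is mobile, we get $4(2-\ep) \le 5$. Thus $\ep \ge \frac{3}{4}$, contrary to (\ref{sixth}).

\smallskip
\noindent
{\bf Case 2:} ($C$ lies on no quadric).
By the Riemann--Roch theorem, $h^0(\cO_C(j))=6j-2$ and $h^1(\cO_C(j))=0$ for $j \ge 1$. Hence $H^1(\cI_C(2))=H^2(\cI_C(1))=0$, and $\cI_C$ is $3$-regular. So $L=3H-E$ is base point free, and $h^0(L)=4$. From $0 \le L^2 \cdot D=8\ep-1$ we get $\ep>0$.

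We claim that $L \cdot \Gamma \ge 3$. If $L \cdot \Gamma=0$, then two distinct members of $|L|$ contain $\Gamma$. They give two cubic surfaces whose intersection contains $2C$. These cubics are irreducible because $C$ lies on no quadric, so $12 \le 9$, which is absurd.

Hence $L|_{\Gamma}$ is a globally generated line bundle of positive degree on $\Gamma \simeq C$. If its degree were $\le 2$, then $C$ would have a pencil $|B|$ of degree two. Since $h^0(\cO_C(1) \otimes \cO_C(-B)) \ge 2$, the curve $C$ would lie on a quadric given by a $2 \times 2$ determinant. This proves the claim.

Lemma \ref{section} with $P=L$ now gives $10\ep^2+20\ep-5>12\ep$. On the other hand, (\ref{sixth}) gives
\begin{align*}
10\ep^2+8\ep<\frac{5}{3}+\frac{8}{\sqrt{6}}<5.
\end{align*}
This is a contradiction.
\end{proof}

For the last case, let $\fA_5$ act on $W=\bk^3$ as the rotation group of the icosahedron, preserving $q(w)=w_1^2+w_2^2+w_3^2$. Let $V^{\vee}$ be the space of traceless symmetric $3 \times 3$ matrices, viewed as conics on $\bP(W)$. It embeds $\bP(W)$ in $\bP(V)=\bP^4$ as a smooth projected Veronese surface $Y$.

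\begin{prop}\label{veronese}
There is no $\fA_5$-invariant mobile linear system $\mathcal{N}$ of degree $m$ on $\bP^4$ such that $(\bP^4,\frac{5}{m}\mathcal{N})$ is not lc along $Y$.
\end{prop}

\begin{proof}
Suppose that $\mathcal{N}$ exists. Cutting by a general hyperplane puts us in the setting of this section, with $n=5$ and $(d,g)=(4,0)$. The curve $C$ has bidegree $(1,3)$ on a smooth quadric. Its trisecant lines give $3(2-\ep) \le 5$, so $\frac{1}{3} \le \ep<1$.

The first part of the proof of Lemma \ref{section} applies equally to the blow-up of $\bP^4$ along $Y$. It gives a unique non-lc rational section of $\bP(N_Y) \to Y$. This section is $\fA_5$-invariant and restricts to $\Gamma$.

The fiber of $N_Y^{\vee}(1)$ at $[w]$ consists of the conics in $V^{\vee}$ that are singular at $[w]$. So the annihilator of our section is given by a polynomial map $\varphi:W \to V^{\vee}$, homogeneous of some degree $j$ and with coprime components, such that
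\begin{align}\label{kill}
\varphi(w)w=0.
\end{align}
The map $\varphi$ is equivariant because $\fA_5$ has no non-trivial character.

The curve $C$ is the image of a conic that misses the finitely many zeros of $\varphi$ in $\bP(W)$. Hence $\varphi$ spans a subbundle of $N_C^{\vee}$ of degree $-2j-4$. Since $\deg N_C=14$, we get $E \cdot \Gamma=10-2j$. The divisor $L=3H-E$ is nef because $C$ is cut out by cubics, and $L \cdot \Gamma=2j+2$. By Lemma \ref{section},
\begin{align*}
8\ep(j+1)<L \cdot D^2=3+32\ep+2\ep^2<48\ep.
\end{align*}
Thus $j \le 4$.

As $\fA_5$-modules, the spaces of harmonic forms of degrees $0,1,2,3,4$ on $W$ are $\mathbf{1}$, $\mathbf{3}$, $\mathbf{5}$, $\mathbf{3}' \oplus \mathbf{4}$ and $\mathbf{4} \oplus \mathbf{5}$. So the spaces of equivariant maps $W \to V^{\vee}$ of degrees $0,1,2,3,4$ have dimensions $0,0,1,0,2$.

In degree two the generator is $\varphi_2(w)=3ww^{T}-q(w)I$, and $\varphi_2(w)w=2q(w)w \ne 0$. In degree four, let $f$ be a non-zero $\fA_5$-invariant harmonic sextic. For $a,b \in \bk$, we have
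\begin{align*}
(a\,q\varphi_2+b\Hess f)(w)\,w=\nabla\left(\tfrac{a}{3}q^3+5bf\right)(w).
\end{align*}
This vanishes identically only for $a=b=0$. Hence $q\varphi_2$ and $\Hess f$ form a basis in degree four, and no non-zero $\varphi$ of degree $\le 4$ satisfies (\ref{kill}). This is a contradiction.
\end{proof}

\section{Construction of additive group actions}\label{4}

\subsection{Notation on covariants}\label{4-1}
A {\it covariant} is an equivariant morphism to a linear representation. Let a finite group $F$ act faithfully on an irreducible affine variety $Z$, and let $U$ be an $F$-module. Put $K=\bk(Z)^F$. By Galois descent,
\begin{align*}
U_K:=(U \otimes \bk(Z))^F
\end{align*}
is a $K$-form of $U \otimes \bk(Z)$. Each element of $U_K$ becomes a covariant $Z \to U$ after multiplication by a suitable non-zero invariant.

Multiplying a nilpotent linear vector field by one of its invariants is a familiar source of $\Ga$-actions; these are the replicas of \cite{AFKKZ13}. In the next lemma, the nilpotent element itself depends on the invariants.

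\begin{lem}\label{twist}
Let $U$, $B$ and $V'$ be modules over a finite group $G$, with $\dim U \ge 2$ and $B \ne 0$. Put $V=(U \otimes B) \oplus V'$, and let $\SL(U)$ act on $V$ through the factor $U$. Let $\psi:V \to Z$ be a dominant morphism to an affine $G$-variety that is $G$-equivariant and $\SL(U)$-invariant. Assume that every element of $G$ acting trivially on $Z$ acts trivially on $U$. Then some non-trivial $\Ga$-action on $V$ commutes with $G$.
\end{lem}

\begin{proof}
Let $F$ be the image of $G$ in $\mathrm{Aut}(Z)$, so that $U$ is an $F$-module. Choose a non-zero endomorphism of $U_K$ with square zero. Clearing denominators gives a covariant $u:Z \to \End(U)$ with $u \ne 0$ and $u^2=0$. Put
\begin{align*}
t \cdot v:=(1+t\,u(\psi(v)))\,v.
\end{align*}
Since $1+t\,u(\psi(v)) \in \SL(U)$, we have $\psi(t \cdot v)=\psi(v)$. So this is a $\Ga$-action, and it commutes with $G$.

Take $v$ with $u(\psi(v)) \ne 0$ and with non-zero component in $U \otimes B$. The group $\SL(U)$ spans $\End(U)$, so $u(\psi(v))$ does not annihilate the whole $\SL(U)$-orbit of this component. As $\psi$ is constant on the orbit of $v$, the action is non-trivial.
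\end{proof}

\subsection{Reducible case}\label{4-2}

\begin{prop}\label{suff}
Let $G \subset \GL(V)$ be finite and small, with $V \ne 0$ of any dimension. If $(\ast)$ holds, then $V/G$ is non-rigid.
\end{prop}

\begin{proof}
After enlarging $V'$, we may write $V=V_1 \oplus V'$ with $V_1$ irreducible. Let $N$ be the kernel of $G \to \GL(V')$. By Lemma \ref{lift}, it suffices to find a non-trivial action on $V$ that commutes with $G$.

If $\dim V_1=1$, then $N$ is trivial because $G$ is small. So there is a non-zero covariant $u:V' \to V_1$, and we take $t \cdot (v_1,v')=(v_1+tu(v'),v')$.

Assume $\dim V_1 \ge 2$. We have $[G,N] \subset N \cap [G,G]=\{1\}$. Hence $N$ is central, and acts on $V_1$ by a character. Since $N$ embeds in $G/[G,G]$, this character extends to a character $\chi$ of $G$. Now apply Lemma \ref{twist} with $U=V_1 \otimes \chi^{-1}$, $B=\chi$ and the projection $\psi:V \to V'$.
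\end{proof}

\subsection{Tensor product case}\label{4-3}

\begin{prop}\label{tensor}
For every $b \ge 3$, some small irreducible finite subgroup of $\GL_{2b}(\bk)$ commutes with a non-trivial $\Ga$-action on $\bA^{2b}$.
\end{prop}

\begin{proof}
Let $p$ be a prime factor of $b$. The Heisenberg group defines an irreducible subgroup $\bF_p^2 \subset \PGL_p(\bk)$, whose normalizer is $\bF_p^2 \rtimes \SL_2(\bF_p)$. Choose a subgroup $R \subset \SL_2(\bF_p)$ isomorphic to $\fS_3$ if $p=2$, and to $Q_8$ if $p$ is odd. Let $U$ be its irreducible representation of dimension two.

Let $N_1 \subset G_1$ be the preimages in $\SL_p(\bk)$ of $\bF_p^2$ and $\bF_p^2 \rtimes R$. Take any finite irreducible group $G_2 \subset \GL_{b/p}(\bk)$. The group $G=G_1 \times G_2$ acts on $B=\bk^p \otimes \bk^{b/p}$, and on $U$ through $G_1/N_1=R$. Put $V=U \otimes B$.

The subgroup $N_1 \times G_2$ is irreducible on $B$ and trivial on $U$. Its invariant subspaces of $V$ therefore have the form $U' \otimes B$. Hence $V$ is an irreducible $G$-module. The eigenvalues $\mu_{ij}$ of an element of $G$ on $U \otimes B$ satisfy $\mu_{ij}\mu_{i'j'}=\mu_{ij'}\mu_{i'j}$. So it is impossible for exactly one of them to differ from $1$, and the image of $G$ in $\GL(V)$ is small.

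Let $e_1,e_2$ be a basis of $U$, and define
\begin{align*}
\psi:V \to {\textstyle\bigwedge^2}U \otimes {\textstyle\bigwedge^2}B, \qquad e_1 \otimes x+e_2 \otimes y \mapsto (e_1 \wedge e_2) \otimes (x \wedge y).
\end{align*}
This map is $G$-equivariant and $\SL(U)$-invariant. Its image $Z$ is the cone over the Grassmannian of planes in $B$. An element of $G$ acting trivially on $Z$ preserves all planes in $B$. Since $b \ge 3$, it is a scalar on $B$. It thus lies in $N_1 \times G_2$ and acts trivially on $U$. Lemma \ref{twist} now applies.
\end{proof}

\begin{exam}\label{hesse}
Let $b=3$. Then $G \subset \SL_3(\bk)=\SL(W)$ has order $216$ and covers the subgroup of index three in the Hessian group (see \cite{AD09}). The two-dimensional representation of $Q_8$ is the Hesse pencil $P$, spanned by
\begin{align*}
f_1=w_1^3+w_2^3+w_3^3, \qquad f_2=w_1w_2w_3.
\end{align*}
For $v \in V=\Hom(P,W^{\vee})$, put $x=v(f_1)$, $y=v(f_2)$, $w=x \times y \in W$ and $z=f_2(w)x-f_1(w)y$. Then
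\begin{align*}
t \cdot (x,y)=(x+tf_1(w)z,\ y+tf_2(w)z)
\end{align*}
preserves $w$ and $z$, and is a $\Ga$-action on $V=\bA^6$. It commutes with the irreducible group $G$, because $G$ acts with determinant one on both $W$ and $P$.
\end{exam}

\subsection{Alternating group case}\label{4-4}

\begin{lem}\label{quadrics}
Let $G \subset \GL(V)$ be finite, and let $\psi:V \to W$ be a homogeneous quadratic covariant, with $r=\dim W$. Assume that $G$ acts faithfully on the closure $Z$ of $\psi(V)$, and that
\begin{align*}
\dim V>r2^r+r(r+1).
\end{align*}
Then some non-trivial $\Ga$-action on $V$ commutes with $G$.
\end{lem}

\begin{proof}
Put $\beta(v,v')=\psi(v+v')-\psi(v)-\psi(v')$. The field $K=\bk(Z)^G$ has transcendence degree $\le r$. By the theorems of Tsen, Lang and Nagata \cite[Chapter 5]{Pfi95}, any $r$ quadratic forms over $K$ in more than $r2^r$ variables have a non-trivial common zero.

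The map $\psi$ descends to a quadratic map $V_K \to W_K$. Suppose that it vanishes on a subspace $I$ of dimension $j \le r$. A complement of $I$ in its $\beta$-orthogonal has dimension at least $\dim V-(r+1)j>r2^r$. So $I$ can be enlarged, and we reach such a subspace of dimension $r+1$.

Clear denominators in a basis of this subspace and compose with $\psi$. We obtain generically independent covariants $e_0,\dots,e_r:V \to V$ that factor through $\psi$ and satisfy $\beta(e_i,e_j)=0$ for all $i,j$.

Put $b_i(v)=\beta(v,e_i(v))$. Let $S \subset \bk[V]$ be the subalgebra generated by the components of $\psi,b_0,\dots,b_r$. The $S^G$-module $(W \otimes S)^G$ has rank $r$ and contains all the $b_i$. So there is a non-trivial relation $\sum_i a_ib_i=0$ with $a_i \in S^G$.

The vector field $\xi=\sum_i a_ie_i$ is non-zero and $G$-invariant. The associated derivation $\partial$ satisfies $\partial\psi=\sum_i a_ib_i=0$. Hence $\partial e_i=0$, and then $\partial b_i=\beta(\xi,e_i)=0$. So $\partial$ vanishes on $S$, and $\partial\xi=0$. Thus $\partial^2$ annihilates all linear forms, and $\partial$ is locally nilpotent.
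\end{proof}

\begin{prop}\label{alternating}
For every sufficiently large $m$, the group $\fA_m$ has a faithful irreducible representation on which it commutes with a non-trivial $\Ga$-action.
\end{prop}

\begin{proof}
There are at most $2^m$ partitions of $m-1$. So some partition $\mu$ of $m-1$ gives an irreducible $\fS_{m-1}$-module of dimension at least $\sqrt{(m-1)!/2^m}$. For large $m$, this exceeds $m2^m+m(m+1)$.

After transposing, we may assume that the first row of $\mu$ is at least as long as its first column. Add a box to the first row. The resulting partition of $m$ is neither self-conjugate nor rectangular. Let $V$ be the corresponding $\fS_m$-module. It is irreducible under $\fA_m$ and reducible under $\fS_{m-1}$, and $\dim V>m2^m+m(m+1)$.

A proper $\fS_{m-1}$-summand of $V$ provides a non-zero degenerate quadratic form on $V$ that is $\fS_{m-1}$-invariant. This form is not $\fS_m$-invariant, since $V$ is irreducible. Its $m$ distinct translates are the components of a covariant $\psi:V \to \bk^m$, and $\fA_m$ acts faithfully on the closure of the image. Now apply Lemma \ref{quadrics}.
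\end{proof}

\section{Proof of Theorems \ref{main(1)} and \ref{main(2)}}\label{5}

We begin with irreducible groups. Let $G \subset \GL(V)$ be finite and irreducible with $2 \le n \le 5$, and suppose that $G$ commutes with a non-trivial $\Ga$-action on $V$. Lemmas \ref{four}--\ref{high} will show that this is impossible.

By \S\ref{2-1}, we may assume that the derivation is homogeneous. Let $c$, $Y$ and $\cM$ be as in \S\ref{2-3}. Since $G$ is irreducible, $Y$ spans $\bP(V)$. In particular, $\oG$ acts faithfully on $Y$.

\begin{lem}\label{four}
We have $n=5$.
\end{lem}

\begin{proof}
Since $Y$ is not a point, Proposition \ref{limit} (2) gives $n \ge 4$. If $n=4$, then $Y$ is a non-degenerate curve of degree $<4$ by Proposition \ref{limit} (2) and (4). So it is a twisted cubic, contrary to Proposition \ref{cubic}.
\end{proof}

\begin{lem}\label{pencil}
There is no dominant $G$-equivariant rational map $Y \dashrightarrow \bP^1$ whose general fiber lies in a hyperplane of $\bP(V)$. In particular, $Y$ is a surface.
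\end{lem}

\begin{proof}
Suppose that such a map exists, and let $N$ be the kernel of the action of $G$ on $\bP^1$. Then $N$ preserves the linear spans of the fibers. There are infinitely many of these spans, because $Y$ is irreducible and non-degenerate. By Lemma \ref{clifford}, $N$ consists of scalars.

So $\oG$ acts faithfully on $\bP^1$. By Lemma \ref{poly}, we have $\oG \simeq \fA_5$, and its action lifts to $V$. The composite $\bP(V) \dashrightarrow Y \dashrightarrow \bP^1$ is given by two coprime forms, which span a two-dimensional $\fA_5$-module. Every such module is trivial. Hence $\oG$ acts trivially on $\bP^1$, a contradiction.

If $Y$ were a curve, it would be rational, and the map to its normalization would be of the excluded type.
\end{proof}

Thus $Y$ is a unirational, hence rational, surface. Its degree $d$ satisfies $3 \le d \le 6$ by Proposition \ref{limit} (4).

Let $\rho:\wY \to Y$ be the minimal resolution of the normalization of $Y$. The group $\oG$ acts on $\wY$. Let $h$ be the pull-back of the hyperplane class, let $C$ be a general hyperplane section of $Y$, and let $g$ be the geometric genus of $C$. Since $\wY$ is rational, adjunction gives
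\begin{align}\label{adjoint}
h^0(K_{\wY}+h)=g, \qquad (K_{\wY}+h) \cdot h=2g-2.
\end{align}
By Castelnuovo's bound, $g \le p_a(C) \le 4$, and $p_a(C) \le 2$ unless $d=6$.

\begin{lem}\label{zero}
We have $g \ne 0$ and $g \ne 2$.
\end{lem}

\begin{proof}
If $g=2$, then by (\ref{adjoint}) the moving part of $|K_{\wY}+h|$ is a $G$-invariant pencil of curves of degree $\le 2$. Such curves lie in hyperplanes, contrary to Lemma \ref{pencil}.

If $g=0$, then $h^0(h)=d+2$. So $|h|$ maps $\wY$ birationally onto a surface of minimal degree $d \ge 3$, which is the normalization of $Y$. If this surface is a scroll or a cone, its unique ruling by lines contradicts Lemma \ref{pencil}.

It is therefore the Veronese surface $\bP(W)$, with $\dim W=3$. The group $\oG$ has no fixed point on $Y$, so it acts irreducibly on $\bP(W)$. It preserves the five-dimensional space $V^{\vee}$ of conics, hence also a conic complementary to $V^{\vee}$. This conic is smooth by irreducibility. So $\oG \subset \PGL_2(\bk)$, and $\oG \simeq \fA_5$ by Lemma \ref{poly}. Then $V^{\vee}$ is the space of harmonic conics, which contradicts Proposition \ref{veronese}.
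\end{proof}

\begin{lem}\label{one}
We have $g \ne 1$.
\end{lem}

\begin{proof}
Suppose $g=1$. By (\ref{adjoint}), $K_{\wY}+h$ is linearly equivalent to an effective $\rho$-exceptional divisor $B$. Since the resolution is minimal, $B^2=K_{\wY} \cdot B \ge 0$, so $B=0$.

Thus the normalization of $Y$ is a Du Val del Pezzo surface of degree $d$, and $V^{\vee} \subset H^0(-K_{\wY})$. In particular $4 \le d \le 6$. Such a surface has at most four singular points (see \cite[Chapter 8]{Dol12}). If it had any, their images would span a proper invariant subspace of $\bP(V)$. Hence $\wY$ is a smooth del Pezzo surface.

\smallskip
\noindent
{\bf Case 1:} ($d=6$).
The subgroup of $G$ preserving each of the six lines is normal and reducible, and its index divides $12$. This contradicts Lemma \ref{clifford}.

\smallskip
\noindent
{\bf Case 2:} ($d=5$).
We have $\oG \subset \mathrm{Aut}(\wY) \simeq \fS_5$, and $|\oG| \ge 25$ by irreducibility. So $\oG$ contains $\fA_5$. The $\fA_5$-module $H^0(-K_{\wY})$ is the sum of two irreducible modules of dimension three (see \cite[Chapter 6]{CS16}). It has no invariant subspace of dimension five, a contradiction.

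\smallskip
\noindent
{\bf Case 3:} ($d=4$).
In suitable coordinates,
\begin{align*}
Y=\left\{\textstyle\sum_i x_i^2=\sum_i a_ix_i^2=0\right\} \subset \bP^4
\end{align*}
with distinct $a_0,\dots,a_4$. Let $N$ be the kernel of the action of $G$ on this pencil of quadrics. It acts on $\bP^4$ by sign changes of the coordinates.

If $N$ consisted of scalars, then $\oG \subset \PGL_2(\bk)$ would preserve the five singular members of the pencil, contrary to Lemma \ref{poly} (3). So $N$ acts on the coordinates by five distinct characters, by Lemma \ref{clifford}. For $i \ne j$, some element of $N$ therefore changes the sign of $x_i/x_j$.

Put $f_i=x_i \circ c$; these forms are non-zero because $Y$ is non-degenerate. By equivariance, the same element changes the sign of $f_i/f_j$. Hence $f_0,\dots,f_4$ have pairwise distinct leading monomials in the lexicographic order. So $\sum_i f_i^2 \ne 0$, although $[c]$ maps into $Y$. This is a contradiction.
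\end{proof}

\begin{lem}\label{high}
We have $g \ne 3$ and $g \ne 4$.
\end{lem}

\begin{proof}
Suppose $g \ge 3$. Then $d=6$. If $p_a(C)=3$, then $C$ is a smooth sextic of genus three. The restriction of $\cM$ to the general hyperplane defining $C$ then contradicts Proposition \ref{sextic}.

So $p_a(C)=4$. By the Riemann--Roch theorem, $C$ is the complete intersection of a quadric and a cubic in $\bP^3$. In particular $H^1(\cI_C(j))=0$ for all $j$, so the maps $H^1(\cI_Y(j-1)) \to H^1(\cI_Y(j))$ are surjective. Since $H^1(\cI_Y)=0$, we get $H^1(\cI_Y(j))=0$ for all $j \ge 0$. The quadric and the cubic therefore lift to $\bP^4$, and $Y$ is their complete intersection.

Thus $\omega_Y \simeq \cO_Y$ and $H^0(\cO_Y(1))=V^{\vee}$. The trace map $\rho_{\ast}\omega_{\wY} \hookrightarrow \omega_Y$ identifies $H^0(K_{\wY}+h)$ with a $G$-invariant subspace of $V^{\vee}$. Its dimension is $g \in \{3,4\}$, contrary to irreducibility.
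\end{proof}

All values of $g$ are now excluded. Table \ref{table} lists the cases. We have proved the following statement, in which $G$ need not be small.

\begin{prop}\label{irred}
If $2 \le \dim V \le 5$, then no irreducible finite subgroup of $\GL(V)$ commutes with a non-trivial $\Ga$-action on $V$. \qed
\end{prop}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
$n$ & $g$ & Type of $Y$ & Excluded by \\ \hline \hline
$2,3$ & & point & irreducibility \\ \hline
$4$ & & twisted cubic & Proposition \ref{cubic} \\ \hline
$5$ & & rational curve & Lemma \ref{pencil} \\ \hline
$5$ & $0,2$ & surface with a pencil of lines or conics & Lemma \ref{pencil} \\ \hline
$5$ & $0$ & projected Veronese surface & Proposition \ref{veronese} \\ \hline
$5$ & $1$ & image of a del Pezzo surface & Lemma \ref{one} \\ \hline
$5$ & $3$ & sextic with smooth general section & Proposition \ref{sextic} \\ \hline
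$5$ & $3,4$ & intersection of a quadric and a cubic & Lemma \ref{high} \\ \hline
\end{tabular}
\end{center}
\caption{The candidates for $Y$ when $G$ is irreducible.}\label{table}
\end{table}

\begin{rem}
Twisted cubics and sextic surfaces of sectional genus three also occur as the critical cases in the work of Cheltsov and Shramov on $\alpha_G(\bP^3)$ and $\alpha_G(\bP^4)$ (\cite{CS11,CS14}).
\end{rem}

We turn to reducible groups.

\begin{lem}\label{two}
Let $G \subset \GL(V)$ be finite, where $V=V_1 \oplus V_2$ with $V_1$ and $V_2$ irreducible, $\dim V_1=2$ and $\dim V_2 \in \{2,3\}$. If $G$ commutes with a non-trivial $\Ga$-action on $V$, then $[G,G]$ acts faithfully on $V_1$ or on $V_2$.
\end{lem}

\begin{proof}
By \S\ref{2-1}, we may assume that the derivation $\partial$ is bihomogeneous. Let $\delta_i$ be the degree in $t$ of the $V_i$-component of $t \cdot v$, and let $c^{(i)}:V \to V_i$ be its leading coefficient.

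\smallskip
\noindent
{\bf Case 1:} ($\delta_j=0$ for some $j$).
Let $i$ be the other index. For a general $v_j \in V_j$, the action restricts to a homogeneous action on the fiber $V_i \times \{v_j\}$. By Proposition \ref{limit} (2), applied with the trivial group, $[c^{(i)}]$ is constant on this fiber. So it defines an equivariant rational map $V_j \dashrightarrow \bP(V_i)$.

Represent this map by a polynomial map $u:V_j \to V_i$ with coprime components. Then there is a character $\chi$ of $G$ with $\sigma u(v_j)=\chi(\sigma)u(\sigma v_j)$ for all $\sigma \in G$. The values of $u$ span $V_i$ by irreducibility. If $\sigma \in [G,G]$ acts trivially on $V_j$, then it fixes all these values, so $\sigma=1$.

\smallskip
\noindent
{\bf Case 2:} ($\delta_1,\delta_2>0$).
Let $Y \subset \bP(V_1) \times \bP(V_2)$ be the closure of the image of $([c^{(1)}],[c^{(2)}])$. As in Proposition \ref{limit}, every non-constant bihomogeneous element of $\ker\partial$ vanishes on $Y$, and there are two coprime such elements. So $Y$ has codimension $\ge 2$. Its projections to both factors are invariant, hence non-degenerate. It follows that $\dim V_2=3$ and that $Y$ is a rational curve.

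The image $F$ of $G$ in $\PGL(V_1) \times \PGL(V_2)$ acts faithfully on $Y$. By Lemma \ref{poly} (1), $F$ is $\fA_4$, $\fS_4$ or $\fA_5$, and acts faithfully on $\bP(V_2)$.

If $F$ also acts faithfully on $\bP(V_1)$, put $(i,j)=(2,1)$. Otherwise its image in $\PGL(V_1)$ is a non-cyclic proper quotient, hence is $\fS_3$, and we put $(i,j)=(1,2)$. In both cases $F$ acts faithfully on $\bP(V_j)$, and its projective representation on $V_i$ lifts by Lemma \ref{poly} (2). So $V_i \otimes \chi^{-1}$ is an $F$-module for some character $\chi$ of $G$.

An element of $[G,G]$ acting trivially on $V_j$ has trivial image in $F$ and lies in the kernel of $\chi$. Hence it acts trivially on $V_i$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main(1)}]
If $(\ast)$ holds, then $V/G$ is non-rigid by Proposition \ref{suff}. Conversely, assume that $V/G$ is non-rigid. By Lemma \ref{lift}, $G$ commutes with a non-trivial $\Ga$-action on $V$.

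If $V$ has a one-dimensional summand, then the small group $G$ acts faithfully on its complement, and $(\ast)$ holds. Otherwise, Proposition \ref{irred} shows that $V$ is a sum of two irreducible modules, of dimensions $(2,2)$ or $(2,3)$. Then $(\ast)$ holds by Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main(2)}]
Assertion (1) follows from Proposition \ref{tensor} and Lemma \ref{lift}. Assertion (3) follows in the same way from Proposition \ref{alternating}; the group $\fA_m$ is small because it lies in $\SL(V)$.

For even $n$, assertion (2) follows from (1).

For odd $n \ge 9$, take the product of the group in (1) for dimension six with $\fA_{n-5}$, acting irreducibly on $\bk^{n-6}$. This product is small, and its quotient is non-rigid. Its only non-zero proper submodules are the two summands, and its commutator subgroup is faithful on neither.

For $n=7$, let $G=\fS_4 \times Q_8$. Let $U$ and $B$ be the two-dimensional irreducible representations of $\fS_4$ and $Q_8$, and let $V'$ be the rotation representation of $\fS_4$. Then $G$ acts faithfully and with determinant one on $V=(U \otimes B) \oplus V'$. Lemma \ref{twist}, applied to the projection $V \to V'$, shows that $V/G$ is non-rigid. However, $[G,G]=\fA_4 \times \{\pm 1\}$ is faithful on neither of the two irreducible summands $U \otimes B$ and $V'$. So $(\ast)$ fails.
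\end{proof}

\end{document}
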